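\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Met}{\mathfrak{Met}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sk}{\mathrm{A}}

\title{\textbf{Pontryagin forms and symplectic reduction of the spaces of Riemannian metrics in dimensions $4r-2\geq 6$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The moment maps attached to the Pontryagin polynomials on the space of Riemannian metrics are shown to have a common zero on every closed oriented manifold of dimension $4r-2\geq 6$. In fact, their common zeros are $C^0$-dense among all metrics. For every non-zero polynomial, the reduced two-form is proved to be degenerate and of unbounded rank. For the $r$-th Pontryagin polynomial, the Teichm\"uller spaces of all genera, with a multiple of the Weil--Petersson form, are immersed symplectically in the reduction.
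\end{abstract}

\section{Introduction}

The purpose of this paper is to study, in dimensions greater than two, the symplectic reduction introduced by Ferreiro P\'erez and Mu\~noz Masqu\'e in \cite{FM}. If $M$ is a closed oriented manifold of dimension $n=4r-2$, they attach to each Weil polynomial $f$ of degree $2r$ a closed two-form $\sigma_f$ on the space $\Met M$ of metrics, and a moment map $\mu_f$ for the action of $\mathrm{Diff}^+M\times\R$. For a surface, the zeros of $\mu_f$ are the metrics of constant curvature, so they exist by uniformization. In genus at least two, the reduction is Teichm\"uller space with a multiple of the Weil--Petersson form.

For $n\geq 6$, the equation $\mu_f=0$ is a non-linear system of third order, and the first question is whether it has a solution. We prove that it always does, in a strong sense (Theorem \ref{density}): \emph{every metric on $M$ is a uniform limit of smooth metrics at which all the maps $\mu_f$ vanish simultaneously}. No hypothesis is made on the topology of $M$.

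We then turn to the reduced form. If $f$ is the $r$-th Pontryagin polynomial, the reduction of any $M$ receives a symplectic immersion of the Teichm\"uller space of each genus (Theorem \ref{teich}). For every $f\neq0$ the reduced form has unbounded rank (Theorem \ref{rank}), and it is degenerate (Proposition \ref{kernel}). Thus, in higher dimensions the reduction is never empty, never finite-dimensional and never symplectic.

The two-dimensional case is also treated in \cite{FM2}, and a related reduction in \cite{DR}. In \cite{F}, the forms $\sigma_f$ are shown to be non-trivial in local equivariant cohomology, and are related to gravitational anomalies. Moment maps built from higher Chern forms of K\"ahler metrics are studied in \cite{Fu,DH}, and the problem of prescribing a Pontryagin form of an arbitrary connection in \cite{Da}. The paper \cite{FM} refers to further partial results in higher dimensions, in a work that we have not been able to consult. We know of no earlier existence theorem for $\mu_f=0$ on general manifolds.

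The idea is to construct metrics that are locally products, one factor having so little curvature that $\mu_f$ vanishes. Smoothing a polyhedron gives a product near each face; this is well known in Regge calculus (see \cite{CMS,Ch}). The faces of small dimension are the obstacle. We remove them from a polyhedral structure on $M\times\R$ by combining Haefliger's theory with a computation in the cohomology of $BSO(n+1)$, which uses $n\equiv2\pmod4$. We then place $M$ as a hypersurface orthogonal to the remaining faces. The equation fails only near a closed surface, where it is corrected by uniformization. The general point of view is that of Gromov \cite{Gr}, and the control of the metric comes from the Nash--Kuiper construction.

\section{Preliminaries on the moment maps}

Throughout, $M$ is closed, connected and oriented, and $n=\dim M=4r-2\geq6$. We set $s_j(X)=\tr X^{2j}$ and give $s_j$ weight $j$. A Weil polynomial $f$ of degree $2r$ for $O(n)$ is a polynomial of weight $r$ in $s_1,\dots,s_r$. We write $f_j=\partial f/\partial s_j$, and we also denote the polarization of $f$ by $f$. If $\Omega$ is the curvature of $g$, then by \cite[\S\S3--4]{FM},
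\begin{align}
\sigma_f(h,k)&=-2r(2r-1)\int_M f\bigl((\dot\nabla h)_\sk,(\dot\nabla k)_\sk,\Omega,\dots,\Omega\bigr)\label{sigma}\\
&\quad-2r\int_M f\bigl((g^{-1}h\circ g^{-1}k)_\sk,\Omega,\dots,\Omega\bigr),\nonumber\\
\mu_f(X,t)&=-2r\int_M f\bigl((\nabla X)_\sk,\Omega,\dots,\Omega\bigr).\nonumber
\end{align}
Here the subscript denotes the skew-symmetric part, and $\dot\nabla h$ is the $\mathrm{End}\,TM$-valued one-form given by $\langle\dot\nabla h(v)a,b\rangle=(\nabla_ah)(v,b)$. We set
\[
\cZ=\{g\in\Met M:\ \mu_f \text{ vanishes at } g \text{ for every } f\}.
\]
Define a two-form $\beta_f$ by $f(A,\Omega,\dots,\Omega)=\langle A,\beta_f\rangle\mathrm{vol}_g$ for all skew-symmetric $A$. As $(\nabla X)_\sk$ corresponds to $\frac12dX^\flat$, the map $\mu_f$ vanishes at $g$ if and only if $d^*\beta_f=0$. This is a local condition.

We call a Riemannian manifold \emph{negligible} if its curvature satisfies $\Omega^3=0$ and $\tr\Omega^2=0$.

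\begin{lemma}\label{product}
Suppose that an open subset of $(M,g)$ is a Riemannian product $Y\times P$, where $P$ is negligible and $\dim P\geq1$. If $\dim P=2$, suppose also that $P$ has constant curvature. Then $d^*\beta_f=0$ on this subset for every $f$.
\end{lemma}

\begin{proof}
All the forms $s_j(\Omega_P)$ vanish, and so does $\Omega_P^{2j-1}$ for $j\geq2$. Hence
\[
2r f(A,\Omega,\dots,\Omega)=2\tr(A\Omega_P)\wedge f_1(\Omega_Y)+\sum_j2j\tr(A\Omega_Y^{2j-1})\wedge f_j(\Omega_Y).
\]
The last sum is an $n$-form involving only directions tangent to $Y$, so it vanishes. The first term has degree two along $P$, so it vanishes unless $\dim P=2$. In that case $\beta_f$ is the product of $\mathrm{vol}_P$ and a function on $Y$, which is coclosed.
\end{proof}

\begin{lemma}\label{negligible}
The following manifolds are negligible.
\begin{enumerate}
\item[\emph{a)}] Hypersurfaces of a Euclidean space, and conformally flat manifolds.
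\item[\emph{b)}] The manifold $U\times\Sigma$ with the metric $|du|^2+\gamma_0+t(u)(\gamma_1-\gamma_0)$, where $U\subset\R^d$ is open, $\gamma_0,\gamma_1$ are metrics on a surface $\Sigma$, and $t\colon U\to[0,1]$ is smooth.
\end{enumerate}
In case \emph{b)}, every entry of $\Omega$ lies in the ideal generated by $T^*\Sigma$.
\end{lemma}

\begin{proof}
Part a) is classical. In an orthonormal coframe $(e_a)$ we have either $\Omega_{ab}=\alpha_a\wedge\alpha_b$, or $\Omega_{ab}=e_a\wedge\alpha_b+\alpha_a\wedge e_b$ with $\sum\alpha_c\wedge e_c=0$. In both cases $\Omega^2=0$.

For b), set $\gamma_t=\gamma_0+t(\gamma_1-\gamma_0)$ and $L=\frac12\gamma_t^{-1}(\gamma_1-\gamma_0)$, and denote the derivatives of $t$ by subscripts. For $v,w$ tangent to $\Sigma$ we have $\nabla_v\partial_i=t_iLv$, whence
\[
R(\partial_i,\partial_j)=0,\qquad R(\partial_i,v)\partial_k=B_{ik}v,\qquad B_{ik}=t_{ik}L-t_it_kL^2.
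\]
The first identity proves the last assertion of the lemma, and therefore $\Omega^3=0$. By the Codazzi equation, the $T\Sigma$-block of $R(\partial_i,v)$ has the form $t_iC_v$. Hence
\[
\tr\bigl(R(\partial_i,v)R(\partial_j,w)\bigr)=-2\sum_k\langle B_{ik}v,B_{jk}w\rangle+t_it_j\tr(C_vC_w).
\]
The $B_{ik}$ are self-adjoint and commute, so this expression is symmetric in $v,w$. Thus $\tr\Omega^2=0$.
\end{proof}

\section{Polyhedral structures on $M\times\R$}

Let $V$ be a smooth $m$-manifold and let $\delta>0$ be small. A map $F$ from $V$ to a Euclidean space is \emph{$\delta$-polyhedral} if the following holds near each point. There is a smooth triangulation on whose simplices $F$ is affine, and the differentials $A,A'$ of $F$ at a point $x$, computed in any two $m$-simplices containing $x$, satisfy
\begin{equation}\label{osc}
|Av-A'v|<\delta|Av|\qquad(0\neq v\in T_xV).
\end{equation}
Then $F$ is locally a homeomorphism onto a polyhedron $Q$, which is a Lipschitz graph of slope $O(\delta)$.

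For $x\in Q$, let $\Lambda_x$ be the space of directions of the translations that preserve the germ of $Q$ at $x$. Let $\pi_x$ be the orthogonal projection onto $x+\Lambda_x$. The \emph{depth} of $x$ is $m-\dim\Lambda_x$. Since $Q$ is a cone near $x$, we have $\Lambda_y\supset\Lambda_x$ for $y\in Q$ near $x$, with equality only if $y\in x+\Lambda_x$. So the points of depth $j$ form a \emph{stratum} $S_j$ which is locally an affine subspace, and the points of depth at least $j$ form a closed set.

Below, $C$ denotes constants that depend only on the dimension. The next two lemmas are understood to hold near a given compact set.

\begin{lemma}\label{smoothing}
If $\delta$ is small enough in terms of $m$, there exist a smooth metric $g_V$ on $V$, a smooth map $p$ from a neighbourhood of $Q$ to $V$ and, for all small $\varepsilon$, smooth submanifolds $Q_\varepsilon$ within distance $\varepsilon$ of $Q$, with the following properties.
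\begin{enumerate}
\item[\emph{(1)}] The map $p$ sends $Q$ homeomorphically, and $Q_\varepsilon$ diffeomorphically, onto $V$.
\item[\emph{(2)}] At a point of $Q_\varepsilon$, or of an $m$-simplex of $Q$, the differential $dp$ is within $C\delta$ of the orthogonal projection onto the tangent plane followed by an isometry onto $(TV,g_V)$.
\item[\emph{(3)}] Each $x\in Q$ is the centre of a ball in which, for all small $\varepsilon$, $Q_\varepsilon$ is an orthogonal product $Y\times\Lambda_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a standard centre-of-mass construction. Fix a smooth function $\omega$ that is positive on $(-\infty,1)$ and zero on $[1,\infty)$. Let $y$ be at distance less than $\varepsilon/2$ from $Q$. Average over $q\in Q$, with the weight $\omega(|y-q|^2/\varepsilon^2)$, both the point $q$ and the orthogonal projector onto $T_qQ$. Let $c(y)$ be the first average, and let $\Pi(y)$ be the spectral projector of the second for the eigenvalues greater than $1/2$. We define
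\[
Q_\varepsilon=\{y:(1-\Pi(y))(y-c(y))=0\}.
\]

Rescale so that $\varepsilon=1$. In a ball of radius $3$ centred at a point of $Q$, the polyhedron is a graph of slope at most $C\delta$ over a plane $H$ through that point. If $Q=H$, then $c$ is the projection onto $H$ and $\Pi$ is constant. In general, differentiation under the integral sign shows that $c$ and $\Pi$ differ from these by at most $C\delta$ in $C^2$. A vector in $\ker\Pi(y)$ vanishes if and only if its $H^\perp$-component does. By the implicit function theorem, $Q_\varepsilon$ is therefore a graph over $H$ of $C^2$-norm at most $C\delta$. Property (3) holds because the construction is local and commutes with translations.

Now fix a small $\varepsilon_0$. Mollify $F$ at a much smaller scale and project the result onto $Q_{\varepsilon_0}$. This gives a diffeomorphism $F_0\colon V\to Q_{\varepsilon_0}$ whose differential is within $C\delta$ of those of $F$. Let $g_V$ be the metric induced by $F_0$, and let $p$ be the nearest-point projection onto $Q_{\varepsilon_0}$ followed by $F_0^{-1}$. The second fundamental form of $Q_{\varepsilon_0}$ is at most $C\delta/\varepsilon_0$, so (1) and (2) hold for $\varepsilon<\varepsilon_0$.
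\end{proof}

A smooth function $u$ on a neighbourhood of $Q$ is \emph{adapted at} $x\in Q$ if $u=u\circ\pi_x$ near $x$. It is then adapted at all nearby points of $Q$.

\begin{lemma}\label{adapt}
Every smooth function $u$ can be uniformly approximated by functions $\tilde u$ that are adapted at every point and agree with $u$ on the deepest stratum. Each value of $\tilde u$ is a convex combination of values of $u$ at nearby points. If $\eta>0$ and $|du_x|\leq\eta$ on $\Lambda_x^\perp$ for all $x\in Q$, we may require $|d\tilde u-du|\leq C\eta$.
\end{lemma}

\begin{proof}
We proceed by decreasing induction on $j$. Suppose that $u$ is adapted at the points of depth greater than $j$. It is then adapted along $S_j$ outside a compact subset. Let $\pi$ be the orthogonal projection onto $S_j$, and let $\chi$ be a cut-off function equal to $1$ near $0$. On a thin tube around a neighbourhood of that compact subset, replace $u$ by
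\begin{equation}\label{correction}
u+\chi\bigl(\operatorname{dist}(\cdot,S_j)/\rho\bigr)(u\circ\pi-u).
\end{equation}
For small $\rho$, the correction vanishes near the ends of the tube, so it extends by zero. The new function is adapted along $S_j$ and is unchanged near the deeper strata. As $\rho\to0$, the correction tends uniformly to zero, and its differential is at most $C\sup_{S_j}\bigl|du|_{\Lambda^\perp}\bigr|+o(1)$. There are at most $m+1$ steps, and the result follows.
\end{proof}

In the rest of this section $m=n+1$. Let $W\subset SO(m)$ be the group of signed permutation matrices of determinant one, and let $D\subset W$ be its diagonal subgroup. We let $W$ act on the first summand of $E=\R^m\oplus\R^\infty$.

A \emph{$\delta$-structure} on $V$ is a section of the sheaf of germs, taken modulo $W$, of $\delta$-polyhedral maps to $E$ all of whose points have depth at most $n-2$. Thus $F$ is defined only locally, up to an isometry in $W$. On a compact set, two representatives of $F$ on a sufficiently small ball differ by a single element of $W$. All our constructions are local and commute with $W$, so we keep the notation $F$, $Q$, $Q_\varepsilon$, $p$ for $\delta$-structures. The induced metrics and the functions that we construct are globally defined.

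Consider the disjoint union of all open subsets of $\R^m$ endowed with a $\delta$-structure, and let $\Gamma$ be the groupoid of germs of its structure-preserving local diffeomorphisms. A $\delta$-structure on $V$ is the same as a maximal $\Gamma$-atlas. Let $\nu\colon B\Gamma\to BO(m)$ classify the normal bundle. We use the following theorem of Haefliger \cite{Ha}, valid for any open subgroupoid of the groupoid of germs of diffeomorphisms of an $m$-manifold: \emph{if $V$ is an open $m$-manifold, every fibrewise isomorphism $TV\to\nu$ is homotopic to one defined by a $\Gamma$-atlas on $V$.}

\begin{proposition}\label{connected}
The homotopy fibre $\mathfrak F$ of $\nu$ is $(n-3)$-connected, and the standard map $BW\to BO(m)$ lifts to $B\Gamma$.
\end{proposition}

\begin{proof}
The inclusion $\R^m\subset E$ is a $\delta$-structure preserved by $W$, which proves the second assertion.

For the first, note that a $\delta$-structure on an open subset $O\subset\R^m$ defines a map $O\to\mathfrak F$, because $TO$ is trivialized. Let $1\leq c\leq n-2$. By Haefliger's theorem, any map $S^{c-1}\to\mathfrak F$ is homotopic to the map defined by a $\delta$-structure $F$ on a tubular neighbourhood $U$ of $S^{c-1}\subset\R^m$. It suffices to extend the germ of $F$ along $S^{c-1}$ to an open set in which the sphere is null-homotopic.

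Choose $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ near $S^{c-1}$. Choose a smooth function $\psi$ on $\R^m$ that vanishes near $S^{c-1}$ and equals $1$ near the closure of $\{\chi\neq1\}$. Using $m$ new coordinates of $\R^\infty$, set
\[
F'(x)=\bigl(\chi(x)F(x),\,\lambda\psi(x)x\bigr).
\]
This is defined modulo $W$ on all of $\R^m$, and equals $F$ near $S^{c-1}$.

We use two theorems of Whitehead (see \cite[\S\S9--10]{Mu}). First, a smooth triangulation given near a compact set extends, after subdivision and shrinking of the neighbourhood, to the whole manifold. So $\R^m$ has a smooth triangulation such that $F$ is affine on the simplices that meet $\operatorname{supp}\chi$. Then $F'$ is smooth on each simplex, and the jumps of $dF'$ are $\chi$ times those of $dF$. For large $\lambda$ we have $|dF'v|\geq|dFv|$ on $\operatorname{supp}\chi$, so $F'$ satisfies \eqref{osc}.

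Second, a map that is smooth on the simplices of a finite complex is a $C^1$-limit of its affine interpolations on suitable subdivisions. So on a large ball, an interpolation $F''$ of $F'$ is $\delta$-polyhedral and equals $F$ near $S^{c-1}$.

The points of depth greater than $n-2$ for $F''$ form a closed subset of the $2$-skeleton, disjoint from $S^{c-1}$. Since $c+2<m$, a generic disc bounded by $S^{c-1}$ avoids this set. Its complement is the required open set.
\end{proof}

\begin{proposition}\label{lift}
Consider a fibration over $B=BSO(m)$ with $(n-3)$-connected fibre $\mathfrak F$, which admits a section over $BW$. Then every map $\tau\colon M\to B$ lifts to its total space.
\end{proposition}

\begin{proof}
Using mapping cylinders, we regard $BD\subset BW\subset B$ as subcomplexes. As $m$ is odd, the rational homology of $B$ lies in degrees divisible by $4$, and the torsion of $H_*(B;\Z)$ is killed by $2$ (see \cite{Br}). Moreover, $H^*(B;\Z/2)$ maps isomorphically onto the $W$-invariants of $H^*(BD;\Z/2)$. This follows from the description of $H^*(BO(m);\Z/2)$ by symmetric polynomials \cite[\S7]{MS}, because $O(m)=SO(m)\times\{\pm1\}$. We draw three consequences.

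(i) For $j>0$, the image of $H_j(BD)\to H_j(B)$ is the torsion subgroup. Indeed, a torsion class is the Bockstein of a class modulo $2$, and the latter comes from $BD$.

(ii) For $j\geq2$, the torsion of $H_j(B,BD)$ is killed by $2$. Indeed, by (i) it injects into $H_{j-1}(BD)$, which is killed by $2$. Also, $H_{n-1}(B,BD)$ is a torsion group, as $n-1$ is odd.

(iii) The inclusion $i\colon(B,BD)\to(B,BW)$ induces zero in cohomology, and hence in homology, modulo $2$. Indeed, the relative groups are the cokernels of the injective maps from $H^*(B;\Z/2)$ to $H^*(BD;\Z/2)$ and $H^*(BW;\Z/2)$. A class on $BW$ restricts to a $W$-invariant class on $BD$, which comes from $B$.

Let $G=\pi_{n-2}(\mathfrak F)$, and let $o\in H^{n-1}(B,BW;G)$ be the primary obstruction to extending the section. We claim that $i^*o=0$. By (ii), each element of $H_{n-1}(B,BD)$ is a Bockstein, so by (iii) it is killed by $i_*$. Thus $i^*o$ lies in the subgroup $\operatorname{Ext}(H_{n-2}(B,BD),G)$. By (ii), this subgroup injects into $H^{n-1}(B,BD;G/2G)$. By (iii), the image of $i^*o$ there is zero. This proves the claim.

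Hence the section over $BD$ extends to the $(n-1)$-skeleton of $B$. Let $o'\in H^n(B,BD;\pi_{n-1}\mathfrak F)$ be the next obstruction. The obstruction to lifting $\tau$ is the value of $o'$ on the image of $\tau_*[M]$ in $H_n(B,BD)$. Since $n\equiv2\pmod4$, the class $\tau_*[M]$ is torsion, and by (i) this image is zero.
\end{proof}

\begin{theorem}\label{structure}
For every small $\delta>0$, the manifold $M\times\R$ admits a $\delta$-structure.
\end{theorem}

\begin{proof}
By Propositions \ref{connected} and \ref{lift}, the classifying map of $TM\oplus\R$ lifts to $B\Gamma$. Now apply Haefliger's theorem to $M\times\R$.
\end{proof}

\section{The zeros of the moment maps}

Fix a metric $g_0$ on $M$ and a small $\eta>0$. We write $g\approx g'$ if $(1-C\eta)g\leq g'\leq(1+C\eta)g$.

Take an $\eta$-structure on $V=M\times\R$, apply Lemma \ref{smoothing} near $M\times[-1,1]$, and identify $V$ with $Q$ by means of $p$. The strata become smooth submanifolds of $V$. As there are no points of greater depth, $S=S_{n-2}$ is a closed subset, and it is a submanifold of dimension three. By Sard's theorem, some level $M\times\{w\}$ is transverse to $S$. We denote it by $M$, and we set $\Sigma=M\cap S$. This is a closed surface, possibly empty or disconnected. By uniformization it carries a metric $\kappa$ with constant curvature on each component. We scale $\kappa$ so that $\kappa>g_0|_\Sigma$.

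We need one stage of the Nash--Kuiper construction \cite{Na,Ku}. Let $\iota$ be an immersion of positive codimension of a closed manifold $N$ into a Riemannian manifold $(N',g')$. Let $h$ be a metric on $N$, let $\chi$ be a smooth function on $N$, and let $e>0$. Then there is a smooth family of immersions $\iota_\tau$, $0\leq\tau\leq1$, with $\iota_0=\iota$ and $\iota_\tau=\iota$ outside $\operatorname{supp}\chi$, such that
\begin{equation}\label{NK}
|\iota_\tau^*g'-\iota^*g'-\tau^2\chi^2h|<e,\qquad|\partial_\tau\iota_\tau|<e.
\end{equation}
The family is obtained by multiplying the amplitudes of the finitely many corrugations by $\tau$. The displacement due to each corrugation, and its $\tau$-derivative, are of the order of the inverse of its frequency.

\begin{lemma}\label{position}
After replacing $g_0$ by its pull-back under a diffeomorphism of $M$, there exist $\lambda>0$ and an immersion $\iota\colon M\to V$, transverse to $S$, such that $\iota^{-1}(S)=\Sigma$, $\iota^*(\lambda^2g_V)\approx g_0$ and $g_0|_\Sigma\approx\kappa$.
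\end{lemma}

\begin{proof}
Identify a neighbourhood of $S$ with its normal bundle $\mathcal N$, with fibre variable $v$. Let $|Dv|^2$ be the vertical metric defined by the normal connection, and let $g_S=g_V|_S$. After an isotopy, $M$ coincides with $\mathcal N|_\Sigma$ near $\Sigma$.

Apply \eqref{NK} to $\Sigma\subset(M,g_0)$, with $h=\kappa-g_0|_\Sigma$ and $\chi=1$. As $n\geq6$, a generic perturbation makes the resulting family an isotopy. By isotopy extension and uniqueness of tubular neighbourhoods, we may pull $g_0$ back so that, on a thin tube $|v|\leq\rho$,
\[
g_0\approx\kappa+|Dv|^2,\qquad g_V\approx g_S+|Dv|^2.
\]
Choose $\lambda<1$ with $\lambda^2g_V|_M<g_0$ and $\lambda^2g_S|_\Sigma<\kappa$. Apply \eqref{NK} to $\Sigma\subset(S,\lambda^2g_S)$, with $h=\kappa-\lambda^2g_S|_\Sigma$ and $\chi=1$, to obtain a family $\iota_\tau$.

Let $\tau\colon[0,\rho]\to[0,1]$ equal $1$ near $0$ and $0$ near $\rho$. Let $\varphi$ be a diffeomorphism of $[0,\rho]$ with $0<\varphi'\leq1/\lambda$, which equals $a\mapsto a/\lambda$ near $0$ and the identity near $\rho$. For $z\in\Sigma$ and $v\in\mathcal N_z$, let $\iota'(z,v)$ be the parallel transport of $\varphi(|v|)v/|v|$ along the short geodesic from $z$ to $\iota_{\tau(|v|)}(z)$. Outside the tube, let $\iota'$ be the inclusion.

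As $e\to0$, the contributions to $d\iota'$ of $\partial_\tau\iota_\tau$ and of the curvature of $\mathcal N$ tend to zero. The remaining terms are $d\iota_\tau$ in the horizontal directions, and a stretching by a factor at most $1/\lambda$ in the vertical ones. So for small $e$, the map $\iota'$ is an immersion, transverse to $S$, with $\iota'^{-1}(S)=\Sigma$. It satisfies $\iota'^*(\lambda^2g_V)\leq(1+C\eta)g_0$ everywhere, and $\iota'^*(\lambda^2g_V)\approx g_0$ on a neighbourhood $O$ of $\Sigma$.

Finally, apply \eqref{NK} to $\iota'$ with $h=(1+2C\eta)g_0-\iota'^*(\lambda^2g_V)$, and with $0\leq\chi\leq1$, $\chi=0$ near $\Sigma$ and $\chi=1$ outside $O$. The displacement is arbitrarily small, so no new intersections with $S$ appear.
\end{proof}

We multiply $F$ by $\lambda$, and pull all the data back to a thin tubular neighbourhood of $\iota$. So we may assume that $M\subset V$ is embedded, with $g_V|_M\approx g_0$, $M\cap S=\Sigma$ and $g_V|_\Sigma\approx\kappa$.

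\begin{lemma}\label{orthogonal}
We can move $M$ by a $(1+C\eta)$-bi-Lipschitz diffeomorphism of $V$, fixing $\Sigma$ and keeping $M\cap S=\Sigma$, so that at every $x\in M$ the unit normal makes an angle less than $\eta$ with the stratum through $x$.
\end{lemma}

\begin{proof}
The condition on the point and the unit vector is open, since $\Lambda_y\supset\Lambda_x$ for $y$ near $x$. Suppose that it holds at the points of $M$ of depth greater than $j$. Then the points of $M\cap S_j$ where it fails form a compact set. After a $C^1$-small perturbation near this set, $M$ is transverse to $S_j$. No perturbation is needed for $j=n-2$.

For $z\in M\cap S_j$, consider the unit normal $\xi$ of $M$ and its normalized projection $\xi'$ onto $T_zS_j$. Both are orthogonal to $M\cap S_j$, and they make an angle less than $\pi/2$. Let $R_z^b$, $0\leq b\leq1$, rotate $\xi$ towards $\xi'$ through the fraction $b$ of this angle, fixing their orthogonal complement.

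Let $0\leq\chi\leq1$ have compact support in $M\cap S_j$ and equal $1$ where the condition fails. Let $\theta\colon[0,\rho]\to[0,1]$ equal $1$ near $0$ and $0$ near $\rho$, with $|a\theta'(a)|\leq\eta$. Such a function exists because $\int_0 da/a$ diverges. For $v$ normal to $M\cap S_j$ in $V$, consider the diffeomorphism
\[
\exp_zv\longmapsto\exp_z\bigl(R_z^{\chi(z)\theta(|v|)}v\bigr).
\]
For small $\rho$, it is $(1+C\eta)$-bi-Lipschitz and is supported away from the deeper strata. It does not change $M\cap S_j$, because the rotated hyperplanes are all transverse to $\xi'$. It multiplies the angle at $z$ by $1-\chi(z)$. We conclude by decreasing induction on $j$.
\end{proof}

\begin{theorem}\label{density}
Let $M$ be any closed oriented manifold of dimension $4r-2\geq6$. The set $\cZ$ of smooth metrics at which all the moment maps $\mu_f$ vanish is $C^0$-dense in $\Met M$. The approximating metrics can be chosen flat on some ball.
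\end{theorem}

\begin{proof}
We continue with the preceding construction. Let $u$ be the composition of $p$ with the signed distance to $M$. By Lemmas \ref{smoothing}(2) and \ref{orthogonal}, we have $|du_x|\leq C\eta$ on $\Lambda_x^\perp$ for $x\in Q$ near $M$. Let $\tilde u$ be given by Lemma \ref{adapt}, and set
\[
M'=Q_\varepsilon\cap\{\tilde u=0\}.
\]
As $|d\tilde u-du|\leq C\eta$, the manifold $p(M')$ is a graph over $M$ of slope at most $C\eta$, arbitrarily close to $M$. So $M'$ is identified with $M$, and its induced metric $g'$ satisfies $g'\approx g_0$.

Cover a neighbourhood of $M$ by finitely many small balls, centred at points $x\in Q$, in which $\tilde u=\tilde u\circ\pi_x$ and Lemma \ref{smoothing}(3) holds. For small $\varepsilon$, in each ball we have an isometric splitting
\[
M'=Y\times P,\qquad P=(x+\Lambda_x)\cap\{\tilde u=0\}.
\]
Here $P$ is a Euclidean hypersurface of dimension $n-\operatorname{depth}(x)\geq2$. By Lemmas \ref{product} and \ref{negligible}a), the equations $d^*\beta_f=0$ hold, except possibly in the balls centred on $S$. In those balls, $P$ is a piece of $S\cap\{\tilde u=0\}=\Sigma$, with its induced metric $\gamma\approx\kappa$.

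We now correct the metric near $\Sigma$. Before choosing the balls and $\varepsilon$, fix a thin tube $T$ around $S$, near $\Sigma$, in which $Q$ and $\tilde u$ are invariant under the local translations along $S$ and $\tilde u=\tilde u\circ\pi$. Here $\pi\colon T\to S$ is the orthogonal projection; it maps $M'\cap T$ to $\Sigma$. Apply Lemma \ref{adapt} to a cut-off function of the distance to $S$. We obtain an adapted function $t$ with values in $[0,1]$, equal to $1$ near $S$ and supported in $T$. It is invariant under the translations along $S$, because the operations \eqref{correction} commute with them. We set
\[
g=g'+t\,\pi^*(\kappa-\gamma).
\]
Clearly $g\approx g_0$. Choose the balls so small that $t=t\circ\pi_x$ in each of them, and so that each lies in $T$ or misses $\operatorname{supp}t$. There are three cases.
\begin{enumerate}
\item If $x\in S$, then $t=1$ in the ball, and $g$ is the product of $Y$ and $(\Sigma,\kappa)$.
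\item If the ball lies in $T$ and $x\notin S$, then $\Lambda_x$ is the orthogonal sum of the direction of $S$ and a space $U\neq0$. In the ball, $M'=Y\times U\times\Sigma$ and $t$ depends only on the $U$-variable. So $g$ is the product of $Y$ and a metric as in Lemma \ref{negligible}b), of dimension at least three.
\item In the remaining balls, $g=g'$ and $\dim P\geq3$.
\end{enumerate}
Lemma \ref{product} applies in each case, so $g\in\cZ$. As $\cZ$ is invariant under diffeomorphisms and $\eta$ is arbitrary, $\cZ$ is dense.

Finally, near a point of depth zero outside $T$, the manifold $(M',g)$ is a Euclidean hypersurface. A $C^1$-small deformation makes it coincide with its tangent plane on a small ball, and the resulting metric still lies in $\cZ$.
\end{proof}

\begin{remark}
The theorem is false for the $C^2$ topology. Indeed, $\cZ$ is $C^2$-closed, and it does not contain any metric with an open subset $Y\times\Sigma$ on which $f_1(\Omega_Y)\neq0$ and the curvature of $\Sigma$ is not locally constant.
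\end{remark}

\section{Symplectic reduction in dimension $n\geq6$}

We study the reduced form by means of smooth finite-dimensional families of metrics in $\cZ\subset\mu_f^{-1}(0)$. By the moment map identity, $\sigma_f(h,k)=0$ whenever $h$ is tangent to an orbit of $\mathrm{Diff}^+M\times\R$ and $k$ is tangent to such a family. Hence a family on which $\sigma_f$ is non-degenerate is nowhere tangent to the orbits. We call it a \emph{symplectic immersion into the reduction}.

We use Thom's theorem in the following form: a non-zero polynomial of weight $l$ in the $s_j$ has non-zero integral on some closed oriented $4l$-manifold \cite[\S16]{MS}.

\begin{lemma}\label{insert}
Let $(\Sigma,\kappa)$ be a closed orientable surface of constant curvature, and let $Y$ be a closed $(n-2)$-disc with any metric. Then some metric in $\cZ$ contains $Y\times(\Sigma,\kappa)$ isometrically.
\end{lemma}

\begin{proof}
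By Theorem \ref{density}, some metric in $\cZ$ is flat on a ball. Regard this ball as a subset of $\R^n\times\{0\}\subset\R^{n+1}$, and embed $\Sigma$ in its intersection with $\R^3$. Near $\Sigma$ we have coordinates $(z,a,y,w)$, where $z\in\Sigma$, $a$ is the signed distance to $\Sigma$ in $\R^3$, $y\in\R^{n-3}$, and $w$ is the last coordinate.

Rotate the $(a,w)$-plane through an angle that depends on $a^2+|y|^2+w^2$, equals $\pi/2$ near $\Sigma$, and vanishes outside a thin tube. This deforms the ball to a hypersurface containing an orthogonal product $B\times(\Sigma,\gamma)$, with $B$ a ball in $\R^{n-2}$. Replace $\gamma$ by $\gamma+t(\kappa-\gamma)$, where $t\in C_c^\infty(B)$ has values in $[0,1]$ and equals $1$ on a smaller ball $B'$. Then change the metric of $B'$ on a compact subset so that it contains $Y$. By Lemmas \ref{product} and \ref{negligible}, the result lies in $\cZ$.
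\end{proof}

\begin{theorem}\label{teich}
Suppose that $f_1\neq0$, as is the case for $f=p_r$. There is a constant $c\neq0$ with the following property. For every closed oriented surface $\Sigma$ of genus at least two, there is a smooth map $\Phi$ from the Teichm\"uller space $\mathcal T(\Sigma)$ to $\cZ$ such that
\[
\Phi^*\sigma_f=c\,\sigma_{\mathrm{WP}}.
\]
\end{theorem}

\begin{proof}
By Newton's formulas, $\partial p_r/\partial s_1$ is a non-zero multiple of $p_{r-1}$, so $p_r$ satisfies the hypothesis.

Choose a closed oriented $(n-2)$-manifold with $\int f_1(\Omega)\neq0$. Embed it in a Euclidean space, approximate the embedding by a $\delta$-polyhedral map, and consider the smoothing $Q_\varepsilon$. Let $x_1,\dots,x_k$ be the points of depth $n-2$. By Lemma \ref{adapt}, there are adapted functions $t_i$ with values in $[0,1]$, equal to $1$ near $x_i$, and supported in small disjoint balls.

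Away from the $x_i$, the manifold $Q_\varepsilon$ locally has a flat factor, so the top-degree form $f_1(\Omega)$ vanishes there. Hence, for small $\varepsilon$, one of the functions $t=t_i$ satisfies $c_0=\int t f_1(\Omega)\neq0$. Let $Y\subset Q_\varepsilon$ be a disc containing $\operatorname{supp}t$ in its interior. It is covered by a ball around $x_i$, where $t=1$, and by open sets $Y'\times U$, where $U$ is Euclidean of dimension $d\geq1$ and $t$ depends only on $U$.

Fix a metric $\kappa$ of scalar curvature $-1$ on $\Sigma$, and let $g\in\cZ$ contain $Y\times(\Sigma,\kappa)$. For every metric $\gamma$ on $\Sigma$ of scalar curvature $-1$, set $g_\gamma=g+t(\gamma-\kappa)$. By Lemmas \ref{product} and \ref{negligible}b), $g_\gamma\in\cZ$. We evaluate the integrand of \eqref{sigma} on two variations $h=t\dot\gamma_1$ and $k=t\dot\gamma_2$.

On $Y'\times U\times\Sigma$, the integrand is a sum of terms $q(\Omega_{Y'})\wedge\alpha$. Here $q$ is a polynomial in the $s_j$, and $\alpha$ is built from $h$, $k$ and the curvature of $U\times\Sigma$. Such a term vanishes unless $4$ divides $\dim Y'=n-2-d$, which forces $d\geq4$.

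On the other hand, in the notation of Lemma \ref{negligible}, $(\nabla_ah)(\partial_i,b)=-t_ih(La,b)$ for $a$ tangent to $\Sigma$, and it vanishes for $a$ tangent to $U$. So the entries of $(\dot\nabla h)_\sk$ and $(\dot\nabla k)_\sk$ lie in $T^*\Sigma+\R\,dt$. The entries of the curvature of $U\times\Sigma$ lie in the ideal generated by $T^*\Sigma$, so $\alpha$ contains at most two of them, each of degree at most one along $U$. Hence $\alpha$ has degree at most three along $U$, and the integrand vanishes.

Near $x_i$, the metric is the product of $Y$ and $(\Sigma,\gamma)$. The traces that involve $h$ or $k$ are forms on $\Sigma$, and those of degree at most two come from a factor $s_1$ of $f$. So the integrand is the product of $f_1(\Omega_Y)$ and the integrand of the form $\sigma_{s_1}$ on $\Met\Sigma$. Therefore $\gamma\mapsto g_\gamma$ pulls $\sigma_f$ back to $\pm c_0\sigma_{s_1}$, and we choose the orientation of the product so that the sign is positive.

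By \cite[\S5]{FM}, on the metrics of scalar curvature $-1$ the form $\sigma_{s_1}$ is the pull-back of a fixed non-zero multiple of $\sigma_{\mathrm{WP}}$. Composing with a smooth section over $\mathcal T(\Sigma)$ (see \cite{Tr}), we obtain $\Phi$.
\end{proof}

\begin{theorem}\label{rank}
For every $f\neq0$, there are symplectic immersions of arbitrarily large dimension into the reduction.
\end{theorem}

\begin{proof}
Let $j$ be the least index with $f_j\neq0$. By Theorem \ref{teich} we may assume that $l=j-1\geq1$. Consider a product $Y_1\times Y_2$, with factors of dimensions $4l$ and $4(r-j)$, and a skew-symmetric endomorphism $A$ of $TY_1$. Since $f$ involves only the $s_i$ with $i\geq j$, a count of degrees along $Y_1$ gives
\[
2r(2r-1)f(A,A,\Omega,\dots,\Omega)=2j\sum_{a+b=2l}\tr(A\Omega_1^aA\Omega_1^b)\wedge f_j(\Omega_2).
\]
Let $A$ run over the elementary skew-symmetric matrices of an orthonormal frame. They satisfy $\sum_AAXA=X^T-(\tr X)I$. So the factor on $Y_1$ adds up to
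\[
(1-8l)s_l(\Omega_1)-\sum_{0<a<l}s_a(\Omega_1)\wedge s_{l-a}(\Omega_1).
\]
This polynomial and $f_j$ are both non-zero. By Thom's theorem, there is a Riemannian $(n-2)$-disc $Y$ such that $f(A,A,\Omega,\dots,\Omega)\neq0$ at an interior point, for some decomposable two-form $A$. Choose coordinates in which $A=dx^1\wedge dx^2$ at that point.

Let $\alpha_\nu=K^{-1}\chi_\nu\sin(Kx^1)\,dx^2$ for $\nu=1,\dots,N$, where the $\chi_\nu$ are non-zero functions with disjoint compact supports near the point. As $d\alpha_\nu=\chi_\nu\cos(Kx^1)\,dx^1\wedge dx^2+O(1/K)$, for large $K$ we have
\[
I_\nu=\int_Yf(d\alpha_\nu,d\alpha_\nu,\Omega,\dots,\Omega)\neq0.
\]
By Lemma \ref{insert}, some $g\in\cZ$ contains the product of $Y$ and a flat torus with coordinates $\theta^1,\theta^2$. For $c=(c_\nu^i)\in\R^{2N}$, modify $g$ there by setting
\[
g_c=g_Y+\sum_{i=1,2}\Bigl(d\theta^i+\sum_\nu c_\nu^i\alpha_\nu\Bigr)^2.
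\]
Near $\operatorname{supp}\alpha_\nu$, a rotation of $(\theta^1,\theta^2)$ shows that $g_c$ is locally a product with a line. Hence $g_c\in\cZ$, by Lemma \ref{product}.

Let $h_\nu^i=\partial g_c/\partial c_\nu^i$ at $c=0$. The curvature of $g$ contains no $d\theta^i$ on this product, and $(\dot\nabla h_\nu^i)_\sk(\partial/\partial\theta^{i'})=\frac12\delta_{ii'}d\alpha_\nu$, up to a fixed sign. So by \eqref{sigma}, $\sigma_f(h_\nu^1,h_\nu^2)$ is a non-zero multiple of $I_\nu$. Variations with different indices $\nu$ have disjoint supports and are $\sigma_f$-orthogonal. Thus $\sigma_f$ is non-degenerate on the family near $c=0$.
\end{proof}

\begin{proposition}\label{kernel}
Let $g\in\cZ$ be flat on a ball $O$, and let $0\neq v\in C_c^\infty(O)$. Then $vg$ is tangent to a curve in $\cZ$ and lies in the kernel of every $\sigma_f$, but it is not tangent to the orbit of $g$. Hence the reduced form has an infinite-dimensional kernel at $g$.
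\end{proposition}

\begin{proof}
The metrics $e^{\tau v}g$ lie in $\cZ$ by Lemmas \ref{product} and \ref{negligible}a). As $r\geq2$, both terms of \eqref{sigma} contain the curvature, which vanishes on $\operatorname{supp}v$. So $vg$ is in the kernel. The variation of the scalar curvature in the direction $vg$ is a non-zero multiple of $\Delta v\not\equiv0$, whereas along the orbit it vanishes on $O$.
\end{proof}

\begin{remark}
These results do not describe the whole quotient. In particular, we have not determined the homotopy type of $\cZ$, nor whether every smooth bundle with fibre $M$ admits fibrewise metrics in $\cZ$.
\end{remark}

\end{document}
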